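\documentclass[reqno,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,mathtools,bm,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\by}{{\bm{y}}}
\newcommand{\nG}[1]{|#1|_\Gamma}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[A swap coupling for Bayesian data assimilation]{A swap coupling for Bayesian data assimilation with ill-posed forward problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lanthaler, Mishra and Weber showed that the Bayesian filter of an evolution PDE is locally Lipschitz in the measurements, in the Wasserstein distance, even if the solution operator is only measurable. We give a short proof that works directly from the definition of this distance. Two posteriors are coupled independently, and mass that travels in both directions between two points is cancelled. The remaining mass is controlled by the difference of the unnormalized likelihoods. The same inequality yields their consistency theorem and their compactness theorem for approximations of the Navier--Stokes equations. The proofs use no duality, log-likelihoods, comparison of normalizing constants or structure functions.
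\end{abstract}

\maketitle

\section{Introduction}

Consider a system whose state $u(t)=\cS_t(\bar u)$ solves an evolution PDE, and whose initial value $\bar u$ is known only through a prior distribution. Bayesian data assimilation \cite{LSZ} asks for the \emph{filtering distribution} $\nu^\by_t$, the law of $u(t)$ conditioned on the noisy measurements collected up to time $t$. In fluid dynamics the Lipschitz constant of $\cS_t$ can be enormous, or not known to be finite. Lanthaler, Mishra and Weber \cite{LMW} proved that this does not affect the filter: the map $\by\mapsto\nu^\by_t$ is locally Lipschitz in the Wasserstein distance $W_1$ whenever $\cS_t$ is measurable and grows at most linearly. They complemented this well-posedness theorem with a consistency theorem and a compactness theorem for numerical approximations.

Their argument belongs to the perturbation theory of Bayesian inverse problems developed in \cite{Stuart,Latz,Sprungk}. It bounds the log-likelihood, applies Jensen's inequality to the normalizing constant, proves two Lipschitz estimates for the normalized densities, and passes to $W_1$ by Kantorovich duality. Compactness requires a further argument, based on structure functions and a criterion from \cite{LMP}. The general estimates of Sprungk \cite{Sprungk} and of Garbuno-I\~nigo, Helin, Hoffmann and Hosseini \cite{GHHH} are the closest relatives of our key inequality. They also work with the dual formulation, and estimate the change in the likelihood and the change in the normalizing constant separately. See \cite{CL,GO} for more recent stability results.

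We replace these steps by one observation. Take two posteriors with a common prior, likelihoods $w,w'$ and normalizing constants $Z,Z'$. Their independent coupling sends mass $w(\omega)w'(\sigma)/(ZZ')$ from $\omega$ to $\sigma$, and mass $w(\sigma)w'(\omega)/(ZZ')$ back. \emph{The two flows have the same denominator.} After they are cancelled against each other, the remainder is controlled by $w-w'$. The rest of the mass does not move, so it costs nothing, however badly $\cS_t$ distorts distances. This gives all three theorems:
\begin{itemize}
\item Well-posedness follows by changing the measurements. The proof covers every prior with a finite first moment, as stated in \cite{LMW}; the Jensen bound used there requires square-integrable observations.
\item Consistency follows by changing the solution operator.
\item Compactness follows by applying the inequality to an almost surely convergent sequence of random trajectories. This also shows that each limit is itself a filter.
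\end{itemize}

Several ingredients are classical. The minimum of a density and its transpose is the Metropolis rule for the swap move of replica exchange \cite{Geyer,Tierney}. Leaving common mass in place is the idea behind the weighted total variation bound \cite[Theorem 6.15]{Villani}, which starts from the difference of the normalized measures. Bounding $Z$ below on a set of positive prior mass is standard \cite{Stuart}. Compactness of laws on Navier--Stokes trajectories goes back to Vishik and Fursikov \cite{VF} (see also \cite{BMR}), and our Fourier splitting is the usual proof of the Aubin--Lions lemma \cite{Simon} on the torus. Deducing convergence of filters from joint convergence in law of signal and likelihood is an idea of Goggin \cite{Goggin}. Our contribution is the use of the swap coupling for posterior stability, and the reduction of the three theorems to it.

\subsection{Organization}
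Section \ref{sec:setting} fixes the setting and Section \ref{sec:main} states the theorems. All proofs are in Section \ref{sec:derivation}, and Section \ref{sec:discussion} contains closing remarks. No result of \cite{LMW} is used. The textbook compactness theorems needed for Theorem \ref{thm:compact} are stated in the appendix.

\section{Mathematical setting and notation}\label{sec:setting}

\subsection{Bayesian data assimilation}
Let $(X,\|\cdot\|)$ be a separable Banach space, and write $L^1=L^1(0,T;X)$. The initial state $\bar u$ has law $\mu$, with moments $m_p=(\int\|\bar u\|^p\,d\mu)^{1/p}$. A \emph{solution operator with bound $B$} is a Borel map $(t,\bar u)\mapsto\cS_t(\bar u)$ from $[0,T]\times X$ to $X$ such that
\[
\|\cS_t(\bar u)\|\le B\|\bar u\|\qquad\text{for all }t,\bar u.
\]
The trajectory map $\cS:X\to L^1$ is then Borel, since $L^1$ is separable and $\bar u\mapsto\|\cS(\bar u)-v\|_{L^1}$ is measurable for each $v$.

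At times $0<t_1<\dots<t_N\le T$ we record
\[
Y_j=\cG_j(\cS(\bar u))+\eta_j\in\R^d,
\]
where the $\eta_j$ are i.i.d.\ with density $\rho$ and independent of $\bar u$. For a fixed positive definite matrix $\Gamma$, put $\nG{x}^2=\langle x,\Gamma^{-1}x\rangle$ on $\R^d$ and $\nG{\by}^2=\sum_j\nG{y_j}^2$ on $\R^{d\times N}$.

\subsubsection{Observables}
The map $\cG=(\cG_1,\dots,\cG_N):L^1\to\R^{d\times N}$ is fixed and Borel. Set
\[
g(r)=\sup\{\nG{\cG(u)}:\|u\|_{L^1}\le r\}\in[0,\infty].
\]
We call $\cG$ \emph{Lipschitz} if $\nG{\cG(u)-\cG(v)}\le L_\cG\|u-v\|_{L^1}$ for all $u,v$. This includes the Lipschitz observables of \cite{LMW}, and implies $g(r)\le\nG{\cG(0)}+L_\cG r$.

\subsubsection{Measurement noise}
We assume that $\rho$ is strictly positive, bounded and Lipschitz. The Gaussian lower bound imposed in \cite{LMW} is not needed. With Lipschitz constants taken in $\nG{\cdot}$, put
\[
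\bar\rho=\frac{\rho}{\sup\rho},\qquad
\Lambda=\sqrt N\,\mathrm{Lip}(\bar\rho),\qquad
z(r)=\frac12\min_{\nG{x}\le r}\bar\rho(x)^N>0.
\]

\subsubsection{Filtering distribution}
A \emph{signal} on a probability space $(\Omega,\Prob)$ is a pair $(U,H)$, where $U:[0,T]\times\Omega\to X$ is jointly measurable with $\sup_t\E\|U_t\|<\infty$, and $H$ is a random element of $\R^{d\times N}$. Its \emph{filter} is
\begin{equation}\label{eq:filter}
\nu^\by_t(\,\cdot\,)=\frac{\E\big[w^\by_t\,\bm 1\{U_t\in\cdot\,\}\big]}{\E\,w^\by_t},
\qquad
w^\by_t=\prod_{j:\,t_j\le t}\bar\rho(y_j-H_j)\in(0,1].
\end{equation}
The filter of a solution operator $\cS$ is that of the signal $U=\cS(\bar u)$, $H=\cG(\cS(\bar u))$ on $(X,\mu)$.

\subsection{Time-parametrized probability measures}
For Borel probability measures on $X$ with finite first moments, $W_1(\lambda,\lambda')$ is the infimum of $\int\|u-v\|\,\pi(du,dv)$ over all couplings $\pi$ of $\lambda$ and $\lambda'$. As in \cite{LMP,LMW}, $L^1_t(\cP)$ is the space of weakly measurable families $(\nu_t)_{t\in[0,T]}$ of such measures with $\int_0^T\!\int\|u\|\,\nu_t(du)\,dt<\infty$. Its metric is
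\[
d_T(\nu,\nu')=\int_0^TW_1(\nu_t,\nu'_t)\,dt.
\]

\subsection{Navier--Stokes equations}
Here $X=L^2(\T^n;\R^n)$. Given $M,A,L>0$, let $\cK$ be the set of paths $u:[0,T]\to X$ such that, for all $s,t$,
\begin{equation}\label{eq:K}
\|u(t)\|\le M,\qquad
\int_0^T\|\nabla u\|^2\,d\tau\le A^2,\qquad
\|u(t)-u(s)\|_{H^{-L}}\le A|t-s|.
\end{equation}
The hypotheses $(\Delta.1)$--$(\Delta.3)$ of \cite{LMW} on a numerical scheme $\cS^\Delta$ are the energy, dissipation and time-regularity bounds of the spectral Galerkin method. For divergence-free data with $\|\bar u\|\le M$, they give $\cS^\Delta(\bar u)\in\cK$, with $A$ and $L$ independent of the grid size $\Delta$. We use nothing else about the equations.

\section{Main results}\label{sec:main}

The following statements contain Theorems 3.8, 3.12 and 3.15 of \cite{LMW}, with explicit constants.

\subsection{Well-posedness}

\begin{theorem}[Filtering well-posedness]\label{thm:wp}
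Let $\cS$ be a solution operator with bound $B$, and let $m_1<\infty$. Its filter $\nu^\by$ belongs to $L^1_t(\cP)$ for every $\by$. For each $t$, it is the unique version of the conditional law of $\cS_t(\bar u)$ given $(Y_j)_{t_j\le t}$ that is continuous in the measurements.

Choose any $a$ with $\mu\{\nG{\cG(\cS(\bar u))}\le a\}\ge\frac12$, and put $C=2\Lambda Bm_1/z(R+a)^2$. Then for $\nG{\by},\nG{\by'}\le R$,
\begin{equation}\label{eq:stab}
\sup_{t\in[0,T]}W_1(\nu^\by_t,\nu^{\by'}_t)\le C\nG{\by-\by'},
\qquad
d_T(\nu^\by,\nu^{\by'})\le CT\nG{\by-\by'}.
\end{equation}
If $g$ is finite, one can take $a=g(2TBm_1)$. For the given observables, $C$ then depends only on $R,\rho,N,B,m_1,T$.
\end{theorem}

\subsection{Consistency}

\begin{theorem}[Filtering consistency]\label{thm:cons}
Let $\cG$ be Lipschitz and $m_2<\infty$. Let $\cS,\cS^\Delta$ be solution operators with bound $B$, and let $\nu^\by,\nu^{\Delta,\by}$ be their filters. With $z=z(R+g(2TBm_2))$,
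\[
\sup_{\nG{\by}\le R}d_T(\nu^{\Delta,\by},\nu^\by)
\le\Big(\frac1z+\frac{2\Lambda L_\cG TBm_2}{z^2}\Big)
\int_0^T\|\cS^\Delta_t-\cS_t\|_{L^2(\mu)}\,dt.
\]
\end{theorem}

\subsection{Compactness and uniform stability}

\begin{theorem}[Filtering compactness]\label{thm:compact}
Let $X=L^2(\T^n;\R^n)$, $m_1<\infty$ and $a=g(TM)<\infty$. Let $\cS^\Delta$, $\Delta>0$, be solution operators such that $\cS^\Delta(\bar u)\in\cK$ for $\mu$-almost every $\bar u$. Then every sequence of grid sizes has a subsequence $\Delta_i$ such that
\[
\lim_{i\to\infty}\ \sup_{\nG{\by}\le R}d_T(\nu^{\Delta_i,\by},\nu^{*,\by})=0
\qquad\text{for all }R>0,
\]
where $\nu^{*,\by}$ is the filter of a signal $(U^*,H^*)$ with $U^*\in\cK$. In particular, the approximate filters are precompact in $C_{\rm loc}(\R^{d\times N};L^1_t(\cP))$. They and all their limits satisfy \eqref{eq:stab} with $C=2\Lambda M/z(R+a)^2$, which does not involve $\Delta$ or the viscosity. If $\cG$ is continuous, then $H^*=\cG(U^*)$.
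\end{theorem}

\begin{remark}[Dependence on the observables]\label{rmk:G}
Theorems 3.8 and 3.15 of \cite{LMW} do not list the fixed observables among the arguments of the constant. No proof can remove this dependence. Take $X=\R$, $d=1$, standard Gaussian noise, $\mu=\frac12(\delta_{-1}+\delta_1)$, $t_1=1<T$ and $\cG_j=0$ for $j>1$. Let $\cS_t(\bar u)=\alpha(t)\bar u$, where $|\alpha|\le1$ and $\alpha=1$ on $[1,T]$. If $\cG_1(\cS(\bar u))=\kappa\bar u$ for $\bar u=\pm1$, then $\nu^\by_t$ has mean $\tanh(\kappa y_1)$ for $t\ge1$. Hence the first inequality in \eqref{eq:stab} forces $C\ge\kappa$.

This occurs for $\alpha\equiv1$ and $\cG_1(u)=\kappa\int_0^1u\,dt$. It also occurs for $\int_0^1\alpha\,dt=1/\kappa$ and the single Borel observable $\cG_1(u)=1/\int_0^1u\,dt$, with $1/0:=0$. So uniformity in $\cS$ requires some hypothesis such as finiteness of $g$. The parameters $B$ and $T$ enter our constants as they enter the proofs in \cite{LMW}.
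\end{remark}

\section{Derivation of the main results}\label{sec:derivation}

\subsection{The swap coupling}

\begin{lemma}\label{lem:swap}
Let $w,w':\Omega\to[0,1]$ be measurable with means $Z,Z'>0$, and let $V,V':\Omega\to X$ be integrable. Let $\lambda$ be the law of $V$ under $w\Prob/Z$, and $\lambda'$ the law of $V'$ under $w'\Prob/Z'$. Then
\[
W_1(\lambda,\lambda')\le\frac{\E\|V-V'\|}{Z'}
+\frac{\E\big[(\|V\|+\E\|V\|)\,|w-w'|\big]}{ZZ'}.
\]
\end{lemma}

\begin{proof}
Double integrals are taken against $\Prob(d\omega)\Prob(d\sigma)$. Put
\[
q(\omega,\sigma)=\frac{w(\omega)w'(\sigma)}{ZZ'},\qquad
s(\omega,\sigma)=\min\{q(\omega,\sigma),q(\sigma,\omega)\}.
\]
Move the symmetric part $s$ of the independent coupling $q$ to the diagonal. That is, define a probability measure $\pi$ on $\Omega^2$ by
\[
\int f\,d\pi=\iint\big[f(\omega,\sigma)\,(q-s)+f(\omega,\omega)\,s\big].
\]
This leaves the first marginal unchanged, and also the second, because $s$ is symmetric. Thus $(V(\omega),V'(\sigma))$ under $\pi$ is a coupling of $\lambda$ and $\lambda'$. The triangle inequality through $V(\sigma)$ gives
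\begin{equation}\label{eq:cost}
W_1(\lambda,\lambda')\le\frac{\E[w'\|V-V'\|]}{Z'}+\iint\|V(\omega)-V(\sigma)\|\,(q-s).
\end{equation}
With $\delta=w-w'=\delta_+-\delta_-$, we have
\[
ZZ'(q-s)=\big(\delta(\omega)w'(\sigma)-\delta(\sigma)w'(\omega)\big)_+
\le\delta_+(\omega)+\delta_-(\sigma).
\]
Insert this in \eqref{eq:cost} and exchange $\omega$ and $\sigma$ in the $\delta_-$ term. The double integral is then at most $(ZZ')^{-1}\iint(\|V(\omega)\|+\|V(\sigma)\|)\,|\delta(\omega)|$, as required.
\end{proof}

\subsection{Stability}
Let $(U,H)$ and $(U',H')$ be signals on one probability space, with filters $\nu,\nu'$ and weights $w,w'$. Suppose that each of the events $\nG{H}\le a$ and $\nG{H'}\le a$ has probability at least $\frac12$. Let $\nG{\by},\nG{\by'}\le R$ and $z=z(R+a)$.

Restricting the expectations to these events shows that
\[
\E\,w^\by_t\ge z,\qquad \E\,w'^{\,\by'}_t\ge z.
\]
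In particular, $\nu^\by_t$ has first moment at most $\E\|U_t\|/z$. It is weakly measurable in $t$ by Fubini's theorem, so $\nu^\by\in L^1_t(\cP)$. Since $|\prod b_j-\prod b_j'|\le\sum|b_j-b_j'|$ for numbers in $[0,1]$, we also have
\[
|w^\by_t-w'^{\,\by'}_t|\le\Lambda\big(\nG{\by-\by'}+\nG{H-H'}\big).
\]
Lemma \ref{lem:swap} therefore gives, for every $t$,
\begin{equation}\label{eq:key}
\begin{split}
W_1(\nu^\by_t,\nu'^{\,\by'}_t)\le{}&\frac1z\,\E\|U_t-U'_t\|\\
&+\frac{\Lambda}{z^2}\,\E\Big[\big(\|U_t\|+\E\|U_t\|\big)\big(\nG{\by-\by'}+\nG{H-H'}\big)\Big].
\end{split}
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:wp}]
Take $(U',H')=(U,H)$ in \eqref{eq:key}. Since $\E\|U_t\|\le Bm_1$, this is the first inequality in \eqref{eq:stab}, and the second follows by integration. By Markov's inequality, $\|\bar u\|\le2m_1$ with probability at least $\frac12$. On this event $\|\cS(\bar u)\|_{L^1}\le2TBm_1$, so $a=g(2TBm_1)$ is admissible if it is finite.

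It remains to identify \eqref{eq:filter} as the conditional law. The pair $(\bar u,(Y_j)_{t_j\le t})$ has density $\prod_{t_j\le t}\rho(y_j-H_j(\bar u))$ with respect to the product of $\mu$ and Lebesgue measure. Normalizing in $\bar u$ and pushing forward by $\cS_t$ gives \eqref{eq:filter}. The density is positive, so any two versions agree for Lebesgue-almost all measurements, and two continuous versions agree everywhere.
\end{proof}

\subsection{Consistency}

\begin{proof}[Proof of Theorem \ref{thm:cons}]
Use the signals of $\cS$ and $\cS^\Delta$ on $(X,\mu)$. As above, $a=g(2TBm_2)$ is admissible for both. Write $e(t)=\|\cS^\Delta_t-\cS_t\|_{L^2(\mu)}$. We have
\[
\nG{H-H'}\le L_\cG\int_0^T\|U_\tau-U'_\tau\|\,d\tau .
\]
So \eqref{eq:key} with $\by=\by'$ and the Cauchy--Schwarz inequality give
\[
W_1(\nu^\by_t,\nu^{\Delta,\by}_t)\le\frac{e(t)}z+\frac{2\Lambda L_\cG Bm_2}{z^2}\int_0^Te(\tau)\,d\tau.
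\]
Integrate in $t$.
\end{proof}

\subsection{Compactness}

\begin{proof}[Proof of Theorem \ref{thm:compact}]
Give $\cK$ the metric of $C([0,T];H^{-L})$. Closed balls of $X$ are compact in $H^{-L}$, so $\cK$ is relatively compact by the Arzel\`a--Ascoli theorem. The bounds \eqref{eq:K} pass to limits by Fatou's lemma, applied to the Fourier coefficients. Hence $\cK$ is compact. Splitting the Fourier series at frequency $r>0$ gives, for $u,v\in\cK$,
\[
\int_0^T\|u-v\|^2\,dt\le T(1+r^2)^L\sup_t\|u(t)-v(t)\|_{H^{-L}}^2+\frac{4A^2}{r^2}.
\]
As $r$ is arbitrary, convergence in $\cK$ implies convergence in $L^1$.

The evaluation $(t,u)\mapsto u(t)\in X$ is Borel on $[0,T]\times\cK$, being the pointwise limit of its continuous Fourier truncations. Thus every random element of the compact space $\cK\times\{\nG{h}\le a\}$ is a signal, and its filter depends only on its law. The signal of $\cS^\Delta$ is such a random element, because the evaluations generate the Borel $\sigma$-algebra of $\cK$.

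By the theorems of Prokhorov and Skorokhod, there are a subsequence $\Delta_i$ and copies $(U^i,H^i)$ of the corresponding signals, on one probability space, that converge almost surely to some $(U^*,H^*)$. Apply \eqref{eq:key} with $\by=\by'$ and integrate in time. With $z=z(R+a)$,
\[
\sup_{\nG{\by}\le R}d_T(\nu^{\Delta_i,\by},\nu^{*,\by})
\le\frac1z\,\E\|U^i-U^*\|_{L^1}+\frac{2\Lambda TM}{z^2}\,\E\nG{H^i-H^*}.
\]
The right-hand side tends to zero by bounded convergence, for every $R$.

Applying \eqref{eq:key} to a single signal with $\|U_t\|\le M$ gives \eqref{eq:stab}, with the stated constant, for $\nu^{\Delta,\by}$ and for $\nu^{*,\by}$. Every limit of the approximate filters is of the form $\nu^{*,\by}$, as one sees by passing to a further subsequence. Finally, if $\cG$ is continuous, then $H^*=\lim_i\cG(U^i)=\cG(U^*)$ almost surely.
\end{proof}

\section{Discussion}\label{sec:discussion}

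A bound on the Wasserstein distance between two posteriors for the initial data cannot in general be pushed through an unstable solution operator \cite[Proposition 3.4]{LMW}. The coupling of Lemma \ref{lem:swap} can. It consists of a part on the diagonal and a part dominated by a small multiple of $\mu\otimes\mu$, and every measurable map preserves this structure, with $\mu$ replaced by its image.

The coupling does not depend on the cost either. For $p\ge1$ and $m_p<\infty$, using the cost $\|V(\omega)-V(\sigma)\|^p$ in the same proof gives, in the setting of Theorem \ref{thm:wp},
\[
W_p(\nu^\by_t,\nu^{\by'}_t)^p\le\frac{\Lambda\,(2Bm_p)^p}{z(R+a)^2}\,\nG{\by-\by'}.
\]

As in \cite{LMW}, the limit in Theorem \ref{thm:compact} is not claimed to be unique. We have not treated the conditional extension to hyperbolic systems discussed there, in which a structure function hypothesis replaces the dissipation bound.

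\appendix
\section{Mathematical complements}

Besides the compactness of closed balls of $L^2(\T^n)$ in $H^{-L}(\T^n)$ for $L>0$, the proof of Theorem \ref{thm:compact} uses two standard facts about a compact metric space $K$.

\begin{theorem}[Arzel\`a--Ascoli]
A uniformly Lipschitz family of maps $[0,T]\to K$ is relatively compact for uniform convergence.
\end{theorem}

\begin{theorem}[Prokhorov and Skorokhod {\cite[Theorems 5.1 and 6.7]{Billingsley}}]
Every sequence of Borel probability measures on $K$ has a subsequence whose members are the laws of an almost surely convergent sequence of $K$-valued random variables on one probability space.
\end{theorem}

\begin{thebibliography}{99}

\bibitem{Billingsley}
{\sc P.~Billingsley}, {\em Convergence of Probability Measures}, 2nd ed., Wiley, 1999.

\bibitem{BMR}
{\sc A.~C. Bronzi, C.~F. Mondaini, and R.~M.~S. Rosa}, {\em On the convergence of trajectory statistical solutions}, arXiv:2412.02117 (2024).

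\bibitem{CL}
{\sc N.~Cvetkovi\'c and H.~C. Lie}, {\em Upper and lower bounds for local Lipschitz stability of Bayesian posteriors}, arXiv:2505.23541 (2025).

\bibitem{GHHH}
{\sc A.~Garbuno-I\~nigo, T.~Helin, F.~Hoffmann, and B.~Hosseini}, {\em Bayesian posterior perturbation analysis with integral probability metrics}, arXiv:2303.01512 (2023).

\bibitem{Geyer}
{\sc C.~J. Geyer}, {\em Markov chain Monte Carlo maximum likelihood}, in Computing Science and Statistics: Proceedings of the 23rd Symposium on the Interface, 1991, pp.~156--163.

\bibitem{GO}
{\sc H.~Gimperlein and M.~Oberguggenberger}, {\em A pedestrian's approach to Bayesian methods for inverse problems}, arXiv:2610.18468 (2026).

\bibitem{Goggin}
{\sc E.~M. Goggin}, {\em Convergence in distribution of conditional expectations}, Ann. Probab., 22 (1994), pp.~1097--1114.

\bibitem{LMP}
{\sc S.~Lanthaler, S.~Mishra, and C.~Par\'es-Pulido}, {\em Statistical solutions of the incompressible Euler equations}, Math. Models Methods Appl. Sci., 31 (2021), pp.~223--292.

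\bibitem{LMW}
{\sc S.~Lanthaler, S.~Mishra, and F.~Weber}, {\em On Bayesian data assimilation for PDEs with ill-posed forward problems}, arXiv:2107.07593 (2021). Statement numbers refer to the arXiv text.

\bibitem{Latz}
{\sc J.~Latz}, {\em On the well-posedness of Bayesian inverse problems}, SIAM/ASA J. Uncertain. Quantif., 8 (2020), pp.~451--482.

\bibitem{LSZ}
{\sc K.~Law, A.~Stuart, and K.~Zygalakis}, {\em Data Assimilation: A Mathematical Introduction}, Springer, 2015.

\bibitem{Simon}
{\sc J.~Simon}, {\em Compact sets in the space $L^p(0,T;B)$}, Ann. Mat. Pura Appl., 146 (1987), pp.~65--96.

\bibitem{Sprungk}
{\sc B.~Sprungk}, {\em On the local Lipschitz stability of Bayesian inverse problems}, Inverse Problems, 36 (2020), 055015.

\bibitem{Stuart}
{\sc A.~M. Stuart}, {\em Inverse problems: a Bayesian perspective}, Acta Numer., 19 (2010), pp.~451--559.

\bibitem{Tierney}
{\sc L.~Tierney}, {\em A note on Metropolis--Hastings kernels for general state spaces}, Ann. Appl. Probab., 8 (1998), pp.~1--9.

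\bibitem{Villani}
{\sc C.~Villani}, {\em Optimal Transport: Old and New}, Springer, 2009.

\bibitem{VF}
{\sc M.~I. Vishik and A.~V. Fursikov}, {\em Mathematical Problems of Statistical Hydromechanics}, Kluwer, 1988.

\end{thebibliography}

\end{document}
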